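\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ot}{\tilde O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Equilibrium Equality for Free Energy Difference of Anharmonic Lattices at Subpolynomial Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermodynamic integration, the Jarzynski equality and one-ensemble equalities estimate a free energy difference (FED) by sampling, at a cost that grows as the inverse square of the error. Faster methods for short-range spin systems do not cover lattices with acoustic phonons, whose correlations decay only as $|x|^{-d}$. This article writes the FED of such a lattice as a convergent series of harmonic cumulants and evaluates it without sampling. For $N$ particles in dimension $d\ge2$, the total FED is obtained with error $\epsilon$ in time $\exp[(\ln(N/\epsilon))^{1-1/d+o(1)}]$, which is below every power of $N/\epsilon$. A disordered lattice costs $N$ times more. Each state must be joined to a harmonic lattice by a path free of partition function zeros. We prove this at low temperature, uniformly in $N$, for even potentials of at least quadratic growth, which may be nonconvex. For potentials with cubic terms, including a smoothed Toda lattice, we prove it at temperatures below a constant times $(\ln N)^{-2}$.
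\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The free energy difference (FED) between two states decides which is stable and how much work separates them. Computing it accurately is a basic task of statistical physics.

The standard tools are thermodynamic integration \cite{kirkwood}, free energy perturbation \cite{zwanzig} and the Jarzynski equality \cite{je}. Extending Ref.~\cite{zhu}, Chen \cite{chen} related states $a$ and $b$ of different temperature, volume and parameters by
\begin{equation}\label{chen}
e^{\beta_aF_a-\beta_bF_b}=\frac{V_b^N}{V_a^N}\Big(\frac{\beta_a}{\beta_b}\Big)^{\frac{Nd}2}\big\langle e^{\beta_aU_a-\beta_bU_b}\big\rangle_a ,
\end{equation}
with $U_b$ evaluated at dilated coordinates, and tested this on Toda lattices. Equation~(\ref{chen}) is a case of targeted perturbation \cite{targeted}. Such an average needs a sample size roughly exponential in the relative entropy of the two ensembles \cite{cd}, which is normally extensive. With intermediate ensembles, error $\epsilon$ takes $N\epsilon^{-2}$ samples up to logarithms, and this is optimal in the worst case for methods that read only sampled energies \cite{guo}. Each sample has $N$ particles, so the cost is of order $N^2\epsilon^{-2}$.

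For some short-range spin systems the cost has been made subquadratic in $N$ \cite{subq}. In the absence of complex zeros, Barvinok's interpolation \cite{barvinok} removes sampling altogether, in polynomial time on graphs of bounded degree \cite{pr}. For summable long-range interactions at high temperature, there is a deterministic superpolynomial method \cite{ssa} and a randomized quadratic one \cite{mann}. A lattice with acoustic phonons lies outside these settings, because its strain correlations are not even summable.

This article obtains the FED of such a lattice in time $(N/\epsilon)^{o(1)}$, or $N(N/\epsilon)^{o(1)}$ with disorder (Theorem~\ref{main}). We know of no earlier bound of this kind for anharmonic lattices with acoustic phonons in $d\ge2$. The result assumes a zero-free path, which Theorem~\ref{zero} supplies at low temperature.

Several ingredients are borrowed. Rescaling displacements by temperature is used in Ref.~\cite{tan}, and the link between anharmonic lattices and dipole gases is classical \cite{gk,by}. The analytic continuation is Barvinok's. The block decomposition is that of the fast multipole method \cite{fmm}. Dynamic programming over sparse cuts is familiar from geometric optimization \cite{arora} and from subexponential counting of planar patterns \cite{nederlof}. The new step is to combine multipoles with cuts adapted to each diagram, in a way that preserves the cancellations in the logarithm exactly.

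\section{Free energy as an average over the harmonic ensemble}\label{model}

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $d\ge2$, $L=2^J$ and $N=L^d$. Distances on this torus are in the maximum norm. Each site carries a particle of unit mass with displacement $\varphi(x)\in\mathbb R^m$, and the center of mass is fixed. For a finite set $\mathcal E\subset\mathbb Z^d$ containing the unit vectors, put $\zeta_x=(\varphi(x+e)-\varphi(x))_{e\in\mathcal E}\in\mathbb R^q$. The potential energy is
\begin{equation}\label{U}
U=\sum_x\big[u_0+u_1\cdot\zeta_x+W_x(\mathsf B\zeta_x)\big].
\end{equation}
Volume and other parameters enter through $u_0$, $u_1$ and $W_x$. The linear term sums to zero. The invertible rational matrix $\mathsf B$ selects a harmonic reference.

Write $(D\varphi)(x)=\mathsf B\zeta_x$ and $\eta=\sqrt\beta D\varphi$. Let $\langle\cdot\rangle_0$ be the standard Gaussian average over the range of $D$. Its covariance $\C$ is the orthogonal projection onto that range. In Fourier space $\hat\C(0)=0$, and otherwise
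\begin{equation}\label{symbol}
\hat\C(\xi)=\hat D\hat{\mathcal A}^{-1}\hat D^*,\qquad \hat{\mathcal A}=\hat D^*\hat D\asymp|\xi|^2 .
\end{equation}

A \emph{path} is a family of weights $g_x(\lambda,\eta)$ with
\[
g_x(0,\eta)=g_0(\eta)\equiv e^{-\eta\cdot\eta/2},\quad g_x(1,\eta)=e^{-\beta W_x(\eta/\sqrt\beta)} .
\]
Dot products are bilinear. We require $g_x$ to be holomorphic for $|\im\eta|<\delta$ and for $\lambda$ in the complex $\delta$-neighborhood $\Omega$ of $[0,1]$, with
\begin{equation}\label{path}
|g_x(\lambda,\eta)|\le Ce^{-c|\eta|}.
\end{equation}
The lattice is called \emph{uniform} if $g_x$ is independent of $x$. Define
\begin{equation}\label{Xi}
\Xi(\lambda)=\Big\langle\prod_x\frac{g_x(\lambda,\eta_x)}{g_0(\eta_x)}\Big\rangle_0,\qquad \ln\Xi=\sum_{k\ge1}c_k\lambda^k ,
\end{equation}
the series being taken near $\lambda=0$. Gaussian integration gives $\beta F=\beta F^0-\ln\Xi(1)$, where
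\begin{equation}\label{F0}
\beta F^0=\beta Nu_0+m(N-1)\ln\frac\beta{2\pi}+\frac12\sum_{\xi\ne0}\ln\det\hat{\mathcal A}.
\end{equation}

The positive constants $C,c$ may change from line to line. They depend only on $d,m,\mathcal E,\delta$, bounds on $\mathsf B^{\pm1}$ and the constants in the stated hypotheses. Throughout, $n\ge J$ is a large integer, and $\Ot$ hides powers of $\ln n$. Time means bit operations. We assume that $\mathsf B$ has $n^{O(1)}$ digits, and that $\beta$, $u_0$ and values of $g_x$ are available to $n^{O(1)}$ digits in time $n^{O(1)}$.

We now turn $\Xi$ into a gas of dipoles. For $p=u+iw\in\mathbb C^q$ let
\[
G_x(\lambda,p)=\int\frac{(g_x-g_0)\,e^{-|\eta-u|^2/2-iw\cdot\eta}}{(2\pi)^q\pi^{q/2}}\,d\eta .
\]
Shifting the contour by $-i\delta w/(2|w|)$ gives $|G_x|\le Ce^{-c|p|}$. Since $G_x(0,p)=0$, we have $G_x=\sum_{k\ge1}\lambda^kG_{x,k}$ with $|G_{x,k}|\le C^ke^{-c|p|}$. Fourier inversion in $w$, followed by integration in $u$, gives
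\[
g_x/g_0=1+\int G_x\,e^{-|u|^2/2+p\cdot\eta}\,dp,\qquad dp=du\,dw .
\]
Consequently
\begin{equation}\label{gas}
\begin{split}
\Xi&=\sum_{X\subset\Lambda}\int e^{\Phi_X}\prod_{x\in X}G_x(\lambda,p_x)\,dp_x,\\
\Phi_X&=\frac12\sum_{x,y\in X}p_x\cdot\C(x-y)p_y-\frac12\sum_{x\in X}|u_x|^2 .
\end{split}
\end{equation}
As $0\le\C\le1$, we have $\re\Phi_X\le0$. This justifies the exchange of integrals and shows that $|\Xi|\le e^{CN}$ on $\Omega$.

\section{Multipole expansion of the covariance}\label{multi}

Let $\nabla_i$ be the forward lattice difference. For a multi-index $\alpha$, write $|\alpha|=\sum_i\alpha_i$.

\begin{lemma}\label{decay}
For $v\ne0$ and $|\alpha|\le|v|/10$,
\[
|\nabla^\alpha\C(v)|\le C|v|^{-d}\big[C(|\alpha|+1)/|v|\big]^{|\alpha|}.
\]
\end{lemma}

\begin{proof}
We may assume that $|v|$ is large. Call $\psi=D\varphi$ a solution on a cube if $D^*\psi=0$ there, and write $\|\cdot\|_r$ for the $\ell^2$ norm on the concentric cube of radius $r$. If $\psi$ is a solution at radius $r+h$, with $h\ge1$, then $\nabla_i\psi$ is a solution at radius $r$, and
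\begin{equation}\label{cacc}
\|\nabla_i\psi\|_r\le(C/h)\|\psi\|_{r+h}.
\end{equation}
For bounded $h$ this is trivial. Otherwise put $\chi=\nabla_i\varphi$, so that $|\chi|\le C|\psi|$. Test $D^*D\chi=0$ against $\vartheta^2\chi$, where $\vartheta$ is a cutoff of slope $O(1/h)$. With norms over the larger cube, this gives
\[
\|\vartheta D\chi\|^2\le Ch^{-1}\|\vartheta D\chi\|\|\chi\|+Ch^{-2}\|\chi\|^2 ,
\]
which implies (\ref{cacc}).

Iterate (\ref{cacc}) with equal steps between radii $2r$ and $r$, and apply the Sobolev inequality
\[
|f(x)|\le Cr^{-d/2}\sum_{\alpha'\in\{0,1\}^d}r^{|\alpha'|}\|\nabla^{\alpha'}f\|_r .
\]
For $|\alpha|+d\le r$ we obtain, at the center of the cube,
\begin{equation}\label{interior}
|\nabla^\alpha\psi|\le Cr^{-d/2}[C(|\alpha|+1)/r]^{|\alpha|}\|\psi\|_{2r}.
\end{equation}

Take $r=\lfloor|v|/5\rfloor$. If $f$ is supported within distance $2r$ of $v$, then $\C f$ is a solution near $0$, because $D^*\C=D^*$. Hence $|(\C f)(0)|\le Cr^{-d/2}\|f\|$. By duality, each column of $\C(\cdot)$ has norm at most $Cr^{-d/2}$ on the cube of radius $2r$ about $v$. These columns are solutions there, and (\ref{interior}) finishes the proof.
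\end{proof}

The trigonometric polynomial $\det\hat{\mathcal A}$ is even and comparable to $|\xi|^{2m}$. Up to a lattice shift, it is therefore the symbol of a scalar operator of bounded degree,
\[
\Pi=\sum_{|\alpha|\ge2m}\Pi_\alpha\nabla^\alpha,\qquad|\Pi_{2me_1}|\ge c .
\]
By (\ref{symbol}), $(\det\hat{\mathcal A})\hat\C$ is a trigonometric polynomial. Thus $\Pi\C(v)=0$ for $|v|\ge C$.

For a lattice rectangle $R$ with longest side $S$, define a space $\HH_j(R)$ of functions on $R$ as follows. If $j<S$, it consists of the restrictions of polynomials $h$ of degree at most $j$ with $\Pi h=0$. If $j\ge S$, it consists of all $h$ that satisfy $\Pi h=0$ wherever the stencil of $\Pi$ fits in $R$. These spaces increase with $j$ and are covariant under translations. Restriction to a subrectangle $R'$ maps $\HH_j(R)$ into $\HH_j(R')$.

Fix a large constant $\sigma$. Let $A,A'$ be dyadic cubes of side $s$ with lowest corners $x_A,x_{A'}$. Call them separated if $|x_A-x_{A'}|\ge\sigma s$, or if $s=1$ and $A\neq A'$. A \emph{block} of size $s$ is a separated ordered pair whose parents are not separated. Children of separated cubes are separated, so the blocks partition the pairs $x\ne y$. Both cubes of a block lie within distance $\sigma's$ of $x_A$, where $\sigma'=2\sigma+2$. In particular, each cube belongs to $O(1)$ blocks.

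\begin{lemma}\label{poles}
We have $\dim\HH_j(R)\le C(j+1)^{d-1}$. For each block and each $j>\deg\Pi$, there is a kernel $P_j$ with entries in $\HH_j(A)\otimes\HH_j(A')$ such that
\[
|\C(x-y)-P_j(x,y)|\le C8^{-j}s^{-d}\quad\text{on }A\times A'.
\]
It equals $\C$ for $j\ge s$. Up to translation it depends only on $j$, $s$ and $x_A-x_{A'}$.
\end{lemma}

\begin{proof}
Evenness of the symbol implies that reflections of solutions of $\Pi h=0$ are solutions. For $j\ge s$ we may therefore take $P_j=\C$. For $j<s$ it suffices to approximate $\C(v)$ by a polynomial $P$ of degree at most $j$ with $\Pi P=0$.

The differences $v=x-y$ lie in $v_0+[0,2s]^d$, with $|v_0|\ge(\sigma-1)s$. There Newton's formula is exact:
\[
\C(v)=\sum_{\alpha\le v-v_0}\nabla^\alpha\C(v_0)\binom{v-v_0}\alpha .
\]
By Lemma~\ref{decay}, the terms with $|\alpha|=l$ contribute at most $Cs^{-d}(C/\sigma)^l$. The truncation $P^0$ at degree $j$ thus has error at most $Cs^{-d}(C/\sigma)^j$.

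To correct $P^0$, take a large constant $M$, put $r_1=Ms/j\ge M$ and $r_i=Mr_1$ for $i>1$, and use the norm
\[
\|P\|=\sum_\alpha|\nabla^\alpha P(v_0)|\,r^\alpha .
\]
Let $I$ raise the index of each Newton coefficient by $2me_1$. It is a right inverse of $\nabla_1^{2m}$ with norm $r_1^{2m}$. Every other term of $\Pi$ satisfies $\|\nabla^\alpha I\|\le r_1^{2m}r^{-\alpha}\le1/M$. Hence $\Pi I$ is invertible on polynomials of degree at most $j-2m$. On that space $\Pi$ has a right inverse $\mathcal R$ of norm at most $Cr_1^{2m}$, with values of degree at most $j$.

Set $P=P^0-\mathcal R\Pi P^0$. Since $\Pi\C=0$ near $v_0$, only Newton coefficients of $P^0$ of degree above $j-\deg\Pi$ contribute to $\Pi P^0$. Lemma~\ref{decay} gives
\[
\|P-P^0\|\le Cs^{-d}j^d(CM^2/\sigma)^{j-\deg\Pi}.
\]
On the region considered, $\binom{v-v_0}\alpha\le r^\alpha e^{2dj/M}$. Choosing $\sigma$ large proves the approximation.

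The right inverse also shows that the polynomial solutions have dimension $\binom{j+d}d-\binom{j-2m+d}d=O(j^{d-1})$. For $j\ge S$, the equations $\Pi h=0$ in $R$ are independent, since their stencils have distinct lexicographically last points. There are at least $|R|-CS^{d-1}$ of them. This proves the dimension bound in both cases.
\end{proof}

Any value $\C(v)$, and the sum in (\ref{F0}), can be computed to $n^{O(1)}$ digits in time $n^{O(1)}$. Indeed, divide the nonzero wave vectors into $O(J)$ dyadic cubes, each a single point or small compared with its distance from $0$. By (\ref{symbol}), the Taylor series of $\hat\C$ and $\ln\det\hat{\mathcal A}$ converge geometrically on each cube. What remains are products of one-dimensional sums $\sum_kk^le^{2\pi ikv_i/L}$, which are computed by repeatedly doubling the range of $k$.

For $j\le n^{O(1)}$, rational linear algebra of polynomial size then gives nested bases of the spaces $\HH_j(R)$ and the coefficients of $P_j$ in them. Translated rectangles receive translated bases. The \emph{order} of a basis function is the least $j$ for which it lies in $\HH_j(R)$.

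\section{Reduction of the cumulants to diagrams}\label{trunc}

Taking the logarithm of (\ref{gas}) cancels terms of size $N^k$. We cannot afford multipoles of that accuracy. We therefore truncate them in a way that commutes with the logarithm, using the following lemma.

\begin{lemma}\label{small}
In (\ref{gas}), restrict $p$ to a bounded set. Replace the off-diagonal part of $\C$ by any kernel whose absolute row and column sums are at most $CJ$ and for which $\re\Phi_X\le|X|$. There is $\epsilon_1>0$ such that the resulting sum is nonzero whenever $|G_x|\le(\epsilon_1/J)e^{-c|p|}$.
\end{lemma}

\begin{proof}
We use Theorem 2.1 of Poghosyan and Ueltschi \cite{pu}. It states that a gas with complex activity measure $\mu$ and symmetric complex pair potential $\mathsf u$ has nonzero partition function if there are functions $\mathsf a,\mathsf b\ge0$ with
\begin{gather*}
\sum_{i<j}\re\mathsf u(\mathsf x_i,\mathsf x_j)\ge-\sum_i\mathsf b(\mathsf x_i),\\
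\int|\bar{\mathsf u}(\mathsf x,\cdot)|\,e^{\mathsf a+\mathsf b}\,d|\mu|\le\mathsf a(\mathsf x),\qquad\int e^{\mathsf a+2\mathsf b}d|\mu|<\infty .
\end{gather*}
Here $\bar{\mathsf u}=1$ where $\re\mathsf u=\infty$, and $\bar{\mathsf u}=\mathsf u$ elsewhere.

Our particles are the pairs $(x,p)$, with
\begin{equation}\label{mu}
d\mu_x=G_x\,e^{-|u|^2/2+p\cdot\C(0)p/2}\,dp .
\end{equation}
The potential is infinite on equal sites. Otherwise it is minus the symmetrized pair term of $\Phi_X$. The first condition holds with $\mathsf b=1+(|u|^2-\re p\cdot\C(0)p)/2$, and then $e^{\mathsf b}d|\mu_x|=e|G_x|dp$. With $\mathsf a=c(1+|p|)/2$, the left side of the second condition is at most $C\epsilon_1(1+|p|)$, which suffices for small $\epsilon_1$. The third holds because $p$ is bounded.
\end{proof}

We make three truncations. First restrict each real component of $p$ to $[-n^3,n^3]$. For $k\le n$, the coefficient of $\lambda^k$ in $\Xi$ is at most $(CN)^k$ and changes by at most $(CN)^ke^{-cn^3}$. Since $N\le2^{dn}$, the formal logarithm amplifies errors by at most $e^{O(n^2)}$. The $c_k$ therefore change by at most $e^{-cn^3}$.

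Second, put $j_0=\lceil4\log_2n\rceil$. On each block let $\C_{j_0}=P_{j_0}$ and $\C_j=P_j-P_{j-1}$ for $j>j_0$. Replace $\C$ there by
\[
\C^z=\C_{j_0}+\sum_{j>j_0}z^j\C_j ,
\]
which equals $\C$ at $z=1$. Call the resulting sum $\Xi(\lambda,z)$. For $|z|\le2$, Lemma~\ref{poles} bounds the absolute row and column sums of $\C^z-\C$ by $CJ4^{-j_0}\le Cn^{-7}$. As $|p|^2\le Cn^6$, we have $\re\Phi_X\le|X|$. The row and column sums of $\C$ are $O(J)$ by Lemma~\ref{decay}. Lemma~\ref{small} now shows that $\Xi(\lambda,z)\ne0$ for $|\lambda|\le c/n$.

In this range $\ln|\Xi|\le CN$, and $\Xi(0,z)=1$. Carath\'eodory's coefficient inequality gives
\[
|c_k(z)|\le CN(Cn)^k,\qquad|z|\le2 .
\]
By Cauchy's estimate, dropping powers of $z$ above $K=\lceil Cn\ln n\rceil$ changes $c_k(1)$ by less than $2^{-n-2}$, for all $k\le n$. Hence we need only the coefficients of $\lambda^kz^l$ in $\Xi$ with $k\le n$ and $l\le K$.

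Third, expand the exponential of the off-diagonal terms. A \emph{line} $\tau=(A,A',j)$ consists of a block and an order $j\ge j_0$. It stands for the factor
\[
E_\tau=\frac12\sum_{x\in X\cap A}\ \sum_{y\in X\cap A'}p_x\cdot\C_j(x,y)p_y .
\]
For $|X|\le n$ and $|z|\le1$, the terms of the exponent have total modulus at most $Cn^8$. Keeping at most $n^9$ lines of order $j_0$ therefore changes the required coefficients by less than $e^{-n^9}$, which is harmless.

A \emph{diagram} consists of a set $X$ of dipoles, integers $k_x\ge1$ for $x\in X$, and lines with multiplicities $\nu_\tau$. Its weight is
\begin{equation}\label{weight}
\int\prod_\tau\frac{E_\tau^{\nu_\tau}}{\nu_\tau!}\prod_{x\in X}d\mu_{x,k_x}(p_x),
\end{equation}
where $\mu_{x,k}$ is (\ref{mu}) with $G_{x,k}$ in place of $G_x$. Give the dipole at $x$ the \emph{load} $k_x$. Give a line the load $j$ if $j>j_0$ and zero otherwise, and locate the line at $x_A$. The powers of $\lambda$ and $z$ are the total loads of dipoles and of lines.

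It remains to sum (\ref{weight}) with these two totals prescribed and with at most $n^9$ lines of zero load. The combined load is at most $n+K=\Ot(n)$.

\section{Summation of the diagrams}\label{dp}

We cut the torus recursively into boxes, choosing each cut according to the loads of the diagram. The choice must be unique, so that no diagram is counted twice. It must also depend on few numbers, so that a recursion can enforce it.

\emph{Choice of a cut.} Let $Q$ be a box with longest side $S\ge2$. We cut across that side, breaking ties in a fixed way. If $S<6$, cut in the middle.

Otherwise let $I_0$ be the leftmost dyadic interval with length in $(S/12,S/6]$ inside the middle third of the side. Let $\omega$ be the least power of two above $\log_2n$. Divide $I_i$ into $\omega$ equal parts and discard the first and the last. Let $I_{i+1}$ be the leftmost remaining part whose slab in $Q$ has least load. Continue while $|I_i|\ge\omega$ and $|I_i|>S/n^3$. Cut at the left end of the final interval $I_*$.

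There are $O(\ln n)$ steps, so the slab over $I_i$ has load at most
\[
(n+K)(\omega-2)^{-i}\le C(n+K)|I_i|/S .
\]
This slab contains all sites within distance $|I_{i+1}|$ of the cut. The load within distance $t\ge1$ is therefore at most $C\omega^2(n+K)\max(t,|I_*|)/S$. Now $|I_*|\le\max(\omega,S/n^3)$, and the contribution of $S/n^3$ is below $1/2$. Loads are integers, so
\begin{equation}\label{thin}
\text{load within distance $t$ of the cut}\ \le\Ot(n)\,t/S .
\end{equation}

The rule reads the loads between $O(\ln^2n)$ hyperplanes, which we call \emph{markers}. The markers and the cut lie on a dyadic grid of spacing at least $S/(\omega n^3)$.

The first $d$ cuts open the $d$ circles of the torus, each identified with $[0,L)$. These cuts have one child. Each later cut has two children, and $d$ successive such cuts reduce the longest side to at most $2/3$ of its length.

\emph{Lines at a cut.} A line of size $s$ is \emph{severed} if it is located within distance $\sigma's$ of the cut. Every other line, and every dipole, passes to the child containing it, and only these count in the later cuts. A line passed to a child involves only dipoles of that child. No line reaches a single site.

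In a diagram of nonzero weight, the cube $A$ of every line contains a dipole. By (\ref{thin}) there is $K'=\Ot(n)$ with the following property:
\begin{equation}\label{sparse}
\parbox{0.8\columnwidth}{For every $s$, the severed lines of size $s$ use at most $K's/S$ blocks and have total load at most $K's/S$.}
\end{equation}
In particular, all severed lines have $s\ge S/K'$. We discard diagrams that violate (\ref{sparse}), since their integrands vanish.

\emph{The recursion.} A \emph{moment} of order $j$ with support $R$ is a sum
\[
\sum_{x\in X\cap R}h(x)\,p_x^{(i)},
\]
where $h$ is a basis function of order $j$ on $R$ and $1\le i\le q$. Give it the load $j$ if $j>j_0$ and zero otherwise. By Lemma~\ref{poles}, $E_\tau$ is a bilinear form in moments of order at most that of $\tau$. A moment whose support is cut is a linear combination of moments on the two pieces, of no higher order.

A \emph{census} of $Q$ lists the markers of its ancestors that cross $Q$ and, in each direction, the loads of the slabs into which they divide $Q$. It also lists the total dipole load and the number of lines of zero load. For a census $\mathsf c$ and a monomial $Y$ in moments supported in $Q$, define $\mathcal T(Q,\mathsf c,Y)$ as follows. It is the sum of (\ref{weight}), with $Y$ inserted in the integrand, over all diagrams that can be passed to $Q$ and have census $\mathsf c$. The sums we need are given by $Q=\Lambda$ and $Y=1$.

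We compute $\mathcal T(Q,\mathsf c,Y)$ in four steps.
\begin{enumerate}
\item Sum over the sequences $(I_i)$, and over the refinements of $\mathsf c$ by the new markers for which the rule produces that sequence.
\item Sum over multisets of severed lines obeying (\ref{sparse}).
\item Multiply $Y$ by their factors $E_\tau^{\nu_\tau}/\nu_\tau!$, and expand the product in moments of the children.
\item Replace each monomial by the product of the children's values of $\mathcal T$. Sum over the censuses of the children that, together with the severed lines, add up to the refined census.
\end{enumerate}
A diagram determines its sequence, its severed lines and the diagrams of its children. Conversely, any compatible choice of these assembles into one diagram. The integral over the dipoles factors between the children, so the recursion is exact.

At a single site, $\mathcal T$ is $0$, $1$ or an integral $\int p^\alpha d\mu_{x,k}$ with $|\alpha|\le n^{O(1)}$. Such an integral costs time $n^{O(1)}$ at the precision needed. The integrals over $\lambda$ and $\eta$ that define $G_{x,k}$ are done by the trapezoidal rule, which converges exponentially by analyticity and (\ref{path}). The remaining Gaussians are integrated over the cube of $p$ by Taylor expansion.

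\emph{Number of boxes and censuses.} Let $s_0$ be the least power of two with $s_0\ge S$. The faces and inherited markers of $Q$ lie on a dyadic grid of spacing at least $S/(\omega n^3)$. Thus, for each of the $J+1$ values of $s_0$, there are $n^{O(1)}$ boxes up to translation by $s_0\mathbb Z^d$.

These translations preserve the blocks inside $Q$ and the cutting rule. For a uniform lattice they preserve $\mathcal T$, and one representative is enough. Otherwise there are at most $Nn^{O(1)}$ boxes.

All but the nearest $O(\ln n)$ ancestors have their markers on the grid $s_0\mathbb Z$. That grid crosses $Q$ at most once in each direction. Hence $Q$ has $O(\ln^3n)$ markers and $e^{O(\ln^4n)}$ censuses.

\emph{Number of monomials.} Every moment in $Y$ descends from a line severed at an ancestor of $Q$. Its support is a piece of $A\cap Q$, where $A$ is a dyadic cube of side $s\ge S/K'$. So there are $n^{O(1)}$ candidate moments, and $Y$ has degree $n^{O(1)}$.

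Consider moments coming from lines of a size $s<S$. By (\ref{sparse}), their ancestors have longest side below $K'S$, and there are $O(\ln n)$ such ancestors. The supports lie within $O(s)$ of those ancestors' cuts. Put $t=s/S$. These moments then have total load $\Ot(nt)$, and their number of distinct supports is
\[
\Ot\big(\min\{nt,\ t^{1-d}\}\big).
\]
All sizes $s\ge S$ together give at most $3^d$ supports and load at most $2K$. They satisfy the same bounds with $t=1$.

Split the orders at $j_*=j_0\max(1,n^{1/d}t)$. By the dimension bound of Lemma~\ref{poles}, the number of distinct moments at this value of $t$ is
\begin{equation}\label{count}
\Ot\Big(\min\{nt,t^{1-d}\}\,j_*^{d-1}+\frac{nt}{j_*}\Big)=\Ot(n^{1-1/d}).
\end{equation}
There are $O(\ln n)$ values of $t$. Each $Y$ thus involves $\Ot(n^{1-1/d})$ distinct moments, and there are $\exp\Ot(n^{1-1/d})$ possible monomials.

The same count covers the partial products in step 3, when factors are multiplied in one at a time. It also covers the multisets in step 2, because a block has at most $j_*\le j_*^{d-1}$ lines of order at most $j_*$.

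We store each value of $\mathcal T$ when it is first computed. The recursion has depth $O(n)$, and all its coefficients, values and numbers of summands are at most $\exp(n^{O(1)})$. Fixed-point arithmetic with $n^{O(1)}$ digits is therefore sufficient. Together with Sec.~\ref{trunc}, this proves the following.

\begin{lemma}\label{coef}
For any path and any $n\ge J$, the coefficients $c_1,\dots,c_n$ can be computed within $2^{-n}$ in time $\exp\Ot(n^{1-1/d})$ for a uniform lattice, and in $N$ times this time in general.
\end{lemma}

\section{General equality for FED}\label{general}

Call a path \emph{zero-free} if $\Xi(\lambda)\ne0$ on $\Omega$, with $\delta$ independent of $N$. This is the Lee--Yang condition that the path meets no phase transition. Following Ref.~\cite{barvinok}, put $\theta=\delta/2$ and
\[
\phi(t)=-\theta\ln[1-(1-e^{-1/\theta})t].
\]
Let $\pi_{k,n}$ be the sum of the coefficients of $t,\dots,t^n$ in $\phi(t)^k$. The coefficients of $\phi$ are nonnegative and $\phi(1)=1$, so $0\le\pi_{k,n}\le1$.

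\begin{theorem}\label{main}
Let states $a$ and $b$, which may differ in temperature, volume and parameters, each have a zero-free path. Then there is $\varrho>1$, depending only on $\delta$, such that
\begin{equation}\label{equality}
\begin{split}
\beta_bF_b-\beta_aF_a={}&\beta_bF_b^0-\beta_aF_a^0\\
&-\sum_{k=1}^n\pi_{k,n}(c_k^b-c_k^a)+O(N\varrho^{-n}).
\end{split}
\end{equation}
For uniform lattices and $0<\epsilon<1/2$, each of $\beta_aF_a$ and $\beta_bF_b$, and hence their difference, can be computed deterministically within $\epsilon$ in time
\begin{equation}\label{time}
\exp\Big\{C\Big(\ln\frac N\epsilon\Big)^{1-1/d}\Big(\ln\ln\frac N\epsilon\Big)^{C}\Big\}.
\end{equation}
For nonuniform lattices the time is multiplied by $N$.
\end{theorem}

\begin{proof}
Take $\varrho=(1-e^{-1-1/\theta})/(1-e^{-1/\theta})$. For $|t|\le\varrho$,
\[
-\theta\ln2\le\re\phi(t)\le1+\theta,\qquad|\im\phi(t)|\le\pi\theta/2 ,
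\]
so $\phi(t)\in\Omega$. The function $\ln\Xi(\phi(t))$ is thus holomorphic in this disc, vanishes at $0$ and has real part at most $CN$. By Carath\'eodory's inequality, its $l$th coefficient is at most $2CN\varrho^{-l}$ in modulus. Its first $n$ coefficients add up to $\sum_{k\le n}\pi_{k,n}c_k$, and its value at $1$ is $\ln\Xi(1)$. This gives the expansion for each state, and subtraction gives (\ref{equality}). Now take $n=\lceil C\ln(N/\epsilon)\rceil$ and apply Lemma~\ref{coef}.
\end{proof}

Because the two free energies are obtained separately, $F_b-F_a$ itself is determined. At unequal temperatures, Eq.~(\ref{chen}) determines only $\beta_bF_b-\beta_aF_a$.

\section{FED for the Toda lattice and related models}\label{toda}

It remains to exhibit zero-free paths. We take
\[
g_x(\lambda,\cdot)=g_0+\lambda f_x,\qquad f_x=e^{-\beta W_x(\cdot/\sqrt\beta)}-g_0 .
\]
For weak translation-invariant gradient perturbations and the dipole gas, analyticity was proved by renormalization in Refs.~\cite{gk,by}. Part (i) below is a direct argument that also allows disorder and vector displacements. It uses mixtures of Gaussians, which appear with positive weights in Ref.~\cite{bk}.

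\begin{theorem}\label{zero}
Let $0<\gamma\le1$, and let the $f_x$ be holomorphic for $|\im\eta|<1$. There is $\epsilon_0>0$, independent of $N$, such that $\Xi(\lambda)\ne0$ for $|\lambda|<2$ in each of the following cases:

(i) every $f_x$ is even and $|f_x|\le\epsilon_0e^{-\gamma|\eta|^2}$;

(ii) every $f_x$ satisfies $|f_x|\le(\epsilon_0/J)e^{-\gamma|\eta|}$.
\end{theorem}

\begin{proof}
In case (ii), $|G_x|\le C(\epsilon_0/J)e^{-c|p|}$. Apply Lemma~\ref{small} with the kernel $\C$. Then remove the cutoff on $p$ by Hurwitz's theorem, using $\Xi(0)=1$.

In case (i), we first write $f_x$ as a mixture of centered Gaussians. By evenness and a contour shift,
\[
f_x(\eta)\,e^{\gamma\eta\cdot\eta/2}=\int\tilde f_x(w)\cos(w\cdot\eta)\,dw,
\]
with $|\tilde f_x(w)|\le C\epsilon_0e^{-c|w|}$. Let $\chi$ be smooth, equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$. Every derivative of the function
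\[
t\mapsto\chi((1+|w|^2)t)\cos(|w|\sqrt t)\,e^{-\gamma t/4}
\]
has $L^1$ norm bounded by a polynomial in $|w|$. Expand this function in waves $e^{i\tau t}$, and set $t=(\hat w\cdot\eta)^2$ with $\hat w=w/|w|$. This gives
\[
\lambda f_x(\eta)=\int e^{-\eta\cdot\kappa\eta/2}\,d\nu_x(\kappa),
\]
where $\kappa=\gamma-(\gamma/2+2i\tau)\hat w\hat w^T$ has $\re\kappa\ge\gamma/2$. Each fixed moment of $|\nu_x|$ is $O(\epsilon_0)$.

Let $\mathcal D$ be the set of complex symmetric matrices with $\re\kappa>\gamma/4$, and let $r$ be holomorphic on $\mathcal D$ with $|r|\le1$. For two points at hyperbolic distance $h$ in a disc or half-plane inside $\mathcal D$, the Schwarz--Pick lemma gives
\[
|r(\kappa)-r(\kappa')|\le(e^h-1)(1-|r(\kappa')|).
\]
The factors $e^h$ multiply along chains. Join $1$ to $\kappa$ through $1+t_0$ and $\kappa+t_0$, where $t_0=1+2\|\kappa-1\|$. The outer links lie in half-planes of scalar shifts and have $e^h\le1+4t_0/\gamma$. The middle link lies in the disc $1+t_0+z(\kappa-1)$, $|z|<2$, and has $e^h=3$. On the support of $\nu_x$ we obtain
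\begin{equation}\label{pick}
|r(\kappa)-r(1)|\le(\Upsilon(\kappa)-1)(1-|r(1)|),
\end{equation}
with $\Upsilon=3(1+4t_0/\gamma)^2$. Put $M(\kappa)=(1+4\|\kappa-1\|/\gamma)^{q/2}$, and choose $\epsilon_0$ so that $\int M\Upsilon\,d|\nu_x|<1$.

Give each site the weight $e^{-\eta\cdot\kappa_x\eta/2}$ with $\kappa_x\in\mathcal D$, and convert the sites one at a time to $g_0+\lambda f_x$. Let $Z$ be the average (\ref{Xi}) with the current weights. We claim that, for all values of the remaining $\kappa$'s and each unconverted site $y$,
\begin{equation}\label{ind}
Z\ne0,\qquad|Z|\le M(\kappa_y)\,\big|Z|_{\kappa_y=1}\big| .
\end{equation}

Initially $Z^{-2}$ is the determinant of $\C\kappa\C$ on the range of $\C$. This operator has an inverse $\mathcal G$ of norm at most $4/\gamma$. Setting $\kappa_y=1$ multiplies the determinant by $\det[1+(1-\kappa_y)\mathcal G_{yy}]$, whose modulus is at most $M(\kappa_y)^2$. So (\ref{ind}) holds at the start.

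Converting $x$ replaces $Z$ by $Z|_{\kappa_x=1}+\int Z\,d\nu_x(\kappa_x)$. This is nonzero by (\ref{ind}), because $\int M\,d|\nu_x|<1$. For another unconverted site $y$, display only the arguments $\kappa_x,\kappa_y$, and put
\[
r(\kappa)=\frac{Z(\kappa,\kappa_y)}{M(\kappa_y)Z(\kappa,1)},\qquad\psi(\kappa)=\frac{Z(\kappa,1)}{Z(1,1)} .
\]
Then $|r|\le1$ and $|\psi|\le M$. After the conversion, the ratio $r$ becomes
\[
r(1)+\frac{\int\psi\,(r-r(1))\,d\nu_x}{1+\int\psi\,d\nu_x}.
\]
By (\ref{pick}), the second term has modulus at most
\[
(1-|r(1)|)\frac{\int M(\Upsilon-1)\,d|\nu_x|}{1-\int M\,d|\nu_x|}\le1-|r(1)| .
\]
Hence (\ref{ind}) persists. When all sites are converted, $Z=\Xi(\lambda)$.
\end{proof}

These conditions hold at low temperature. Suppose that the $W_x$ are holomorphic in a fixed tube about $\mathbb R^q$ and that, uniformly in $x$,
\begin{equation}\label{W}
\begin{gathered}
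|W_x(\eta)-\eta\cdot\eta/2|\le\epsilon'|\eta|^2+C|\eta|^3\quad(|\eta|\le2),\\
\re W_x(\eta+iy)\ge c\min(|\eta|^2,|\eta|)-C|y|^2 ,
\end{gathered}
\end{equation}
with $\eta,y$ real in the second line. The term $\epsilon'$ allows weak disorder in the stiffness, and rounding of $\mathsf B$ to a rational matrix.

For $|\re\eta|\le\sqrt\beta$, use $|e^{-s}-e^{-s'}|\le|s-s'|\max(|e^{-s}|,|e^{-s'}|)$. For larger $|\re\eta|$, bound the two terms of $f_x$ separately. For large $\beta$ and $|\im\eta|<1$ this gives
\begin{equation}\label{lowT}
|f_x|\le C(\epsilon'+\beta^{-1/2})\,e^{-c|\eta|}.
\end{equation}
If the minimum in (\ref{W}) can be replaced by $|\eta|^2$, then (\ref{lowT}) holds with $e^{-c|\eta|^2}$. Theorem~\ref{main} therefore needs no assumption on zeros in two regimes.
\begin{enumerate}
\item The $W_x$ are even and satisfy the quadratic lower bound, $\epsilon'$ is a small constant and $\beta\ge\beta_0$. Here $\beta_0$ is independent of $N$.
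\item The $W_x$ satisfy (\ref{W}) with $\epsilon'\le c/\ln N$, and $\beta\ge C(\ln N)^2$.
\end{enumerate}
For a uniform lattice with positive definite Hessian, $\epsilon'$ is made as small as required by the choice of $\mathsf B$.

The Toda lattice of Ref.~\cite{chen} has $m=d$ and bond energy $v(s)=e^{1-s}+s-1$, where $s$ is the bond length. We round off the cusp at zero length by taking $s(\mathbf r)=(\mathbf r\cdot\mathbf r+r_0^2)^{1/2}$ with a fixed $r_0>0$. At density $\rho\le1$ the bond vector is $\mathbf r=\rho^{-1/d}e_i+\zeta$. Its length $\bar s$ at $\zeta=0$ exceeds $1$, so $v'(\bar s)>0$. After subtracting the constant and linear terms, the bond energy is
\[
[v(s)-v(\bar s)-v'(\bar s)(s-\bar s)]+v'(\bar s)[s-\bar s-\partial s|_{\zeta=0}\cdot\zeta].
\]
The first bracket is nonnegative by convexity of $v$. The second is at least $c\min(|\zeta|^2,|\zeta|)$, because $s$ is convex with positive definite Hessian.

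In the tube $|\im\mathbf r|<r_0/2$, the bond energy is holomorphic with bounded second derivatives. Hence (\ref{W}) holds. The bound (\ref{time}) applies to any two states with fixed densities $\rho_a,\rho_b\le1$ and with $\beta_a,\beta_b\ge C(\ln N)^2$.

The first regime contains the quartic Fermi--Pasta--Ulam lattice. More generally, it contains every even polynomial bond energy of a scalar displacement that vanishes at $0$ and is at least $c\zeta^2$, convex or not.

It also contains stretched sheets whose particles move perpendicular to a lattice of spacing $\ell>1$. Take $s=(\ell^2+\zeta\cdot\zeta)^{1/2}$ and the bond energy $v(s)+k(s-1)^2$ with $k>0$. This energy is even in $\zeta$ and has bounded second derivatives in a tube. It exceeds its minimum by at least $k(1-1/\ell)|\zeta|^2$. For this model the two states may differ in temperature, area and stiffness, with no restriction on $N$.

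\section{Summary}\label{summary}

Equation~(\ref{equality}) expresses the FED of an anharmonic lattice through cumulants of harmonic ensembles, and Lemma~\ref{coef} evaluates them without sampling. The cost $N^2\epsilon^{-2}$ of staged sampling falls to $(N/\epsilon)^{o(1)}$ for uniform lattices and to $N(N/\epsilon)^{o(1)}$ for disordered ones, although the correlations are not summable.

The result has limits. Equation~(\ref{chen}) holds for all states, whereas Eq.~(\ref{equality}) needs analytic weights and zero-free paths. For potentials with cubic terms we have not proved the absence of zeros at fixed temperature as $N\to\infty$; smoothness of the free energy in that limit is known under quadratic growth \cite{abkm}. The bounds are asymptotic with large constants, and no numerical test is reported.

\begin{thebibliography}{99}
\bibitem{kirkwood} J. G. Kirkwood, J. Chem. Phys. \textbf{3}, 300 (1935).
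\bibitem{zwanzig} R. W. Zwanzig, J. Chem. Phys. \textbf{22}, 1420 (1954).
\bibitem{je} C. Jarzynski, Phys. Rev. Lett. \textbf{78}, 2690 (1997).
\bibitem{zhu} L. Zhu and J. Wang, Calculating the free energy difference by applying the Jarzynski equality to a virtual integrable system, arXiv:1805.10064.
\bibitem{chen} W. Chen, Equilibrium equality for free energy difference, arXiv:2008.13437.
\bibitem{targeted} C. Jarzynski, Phys. Rev. E \textbf{65}, 046122 (2002).
\bibitem{cd} S. Chatterjee and P. Diaconis, Ann. Appl. Probab. \textbf{28}, 1099 (2018).
\bibitem{guo} H. Guo, H. Liu, X. Yang, Y. Yin, and Y. Zhang, Optimal simulated annealing for partition function estimation, arXiv:2609.20337.
\bibitem{subq} X. Chen, Z. Chen, K. Liu, and X. Zhang, Subquadratic counting via perfect marginal sampling, arXiv:2604.02235.
\bibitem{barvinok} A. Barvinok, \emph{Combinatorics and Complexity of Partition Functions} (Springer, 2016).
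\bibitem{pr} V. Patel and G. Regts, SIAM J. Comput. \textbf{46}, 1893 (2017).
\bibitem{ssa} J. S\'anchez-Segovia, J. T. Schneider, and \'A. M. Alhambra, High-temperature partition functions and classical simulatability of long-range quantum systems, arXiv:2504.20901.
\bibitem{mann} R. L. Mann, Fast algorithms for approximating quantum partition functions, arXiv:2612.49441.
\bibitem{tan} T. B. Tan, A. J. Schultz, and D. A. Kofke, J. Chem. Phys. \textbf{133}, 134104 (2010).
\bibitem{gk} K. Gaw\c{e}dzki and A. Kupiainen, Ann. Phys. (N.Y.) \textbf{147}, 198 (1983); Commun. Math. Phys. \textbf{92}, 531 (1984).
\bibitem{by} D. Brydges and H.-T. Yau, Commun. Math. Phys. \textbf{129}, 351 (1990).
\bibitem{fmm} L. Greengard and V. Rokhlin, J. Comput. Phys. \textbf{73}, 325 (1987).
\bibitem{arora} S. Arora, J. ACM \textbf{45}, 753 (1998).
\bibitem{nederlof} J. Nederlof, Detecting and counting small patterns in planar graphs in subexponential parameterized time, in \emph{Proceedings of STOC 2020}.
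\bibitem{pu} S. Poghosyan and D. Ueltschi, J. Math. Phys. \textbf{50}, 053509 (2009).
\bibitem{bk} M. Biskup and R. Koteck\'y, Probab. Theory Relat. Fields \textbf{139}, 1 (2007).
\bibitem{abkm} S. Adams, S. Buchholz, R. Koteck\'y, and S. M\"uller, Cauchy--Born rule from microscopic models with non-convex potentials, arXiv:1910.13564.
\end{thebibliography}
\end{document}
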